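# The limiting charge of an acoustically forced bubble: a sharp threshold and its dependence on frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest charge that a driven gas bubble can carry is determined analytically from the charged Keller–Miksis equation. Let $Q_*$ be the charge at which the equilibrium gas pressure vanishes. Up to and including $Q_*$, the radius stays between explicit positive bounds for a wide class of driving waveforms. For sinusoidal driving above the Blake threshold, the critical charge for collapse to a point exceeds $Q_*$ and approaches it as $\omega^{1/3}$ when the frequency $\omega$ tends to zero. The prefactor is identified. The minimum radius in every cycle scales as $\omega^{1/4}$ below $Q_*$ and as $\omega^{1/3}$ at $Q_*$, which gives a formula for the charge limit set by the van der Waals hard core. For the inertial stage of the collapse, this limit is also bracketed in closed form at every Mach number.

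## I. Introduction

The theory of cavitation begins with Rayleigh's analysis of an empty cavity closing in an incompressible liquid [1]. Keller and Kolodner [2] and Keller and Miksis [3] added the radiation of sound, and their equation is now a standard tool in the study of acoustic cavitation and sonoluminescence [4].

Bubbles in water have long been known to carry charge [5]. Hongray, Ashok and Balakrishnan [6] included it in the Keller–Miksis equation and asked how much charge a driven bubble can hold. Their numerical curves of the minimum radius $R_{min}$ converge towards a single charge $Q_{max}$, whatever the frequency. They also computed the smaller charge $Q_h$ at which $R_{min}$ reaches the hard-core radius $h$, and proposed the scaling $R_{min}\sim\omega^{2/5}$. A companion paper [7] gives bifurcation diagrams and rough limits on the charge. Lv, Liu and Li [8] have since studied the charged bubble numerically with a Gilmore model.

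For neutral bubbles, Hilgenfeldt et al. [9] approximated the stages of the cycle separately, and Harkin, Nadim and Kaper [10] treated forcing near the Blake threshold. Tinguely et al. [11] computed the energy partition in a Keller–Miksis collapse, and Smith and Wang [12] solved the free oscillations at small Mach number. Hakl, Torres and Zamora [13] proved the existence of periodic solutions of the incompressible equation. We know of no derivation of the limiting charge for the forced compressible equation, and we give one here.

Section II describes the model. In Section III we bound the radius for all time when $Q\le Q_*$. Section IV follows the bubble through the Blake threshold at low frequency. Section V contains the main result, the law for $R_{min}$ in every cycle, from which the critical charge and $Q_h$ follow. In Section VI we treat the hard-core limit at finite Mach number.

## II. The Model

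We use Eq. (1) of Ref. [6], with polytropic index $5/3$ and electrostatic pressure $Q^2/8\pi\epsilon R^4$. The bubble has ambient radius $R_0$. The liquid has density $\rho$, viscosity $\eta$, surface tension $\sigma$ and sound speed $c$. The static and vapour pressures are $P_0$ and $P_v$. Define

$$Q_*^2=8\pi\epsilon R_0^4\Big(P_0-P_v+\frac{2\sigma}{R_0}\Big),\qquad q=\frac{Q^2}{Q_*^2}. \tag{1}$$

Another convention for the electrostatic pressure would change only the constant in (1). With the parameters of Ref. [6], $Q_*=1.23$ pC for $R_0=5\,\mu$m.

Lengths are measured in units of $R_0$, speeds in units of $c$ and pressures in units of $\rho c^2$. Put

$$p_0=\frac{P_0-P_v}{\rho c^2},\qquad s=\frac{2\sigma}{\rho c^2R_0},\qquad \mu=\frac{4\eta}{\rho cR_0},\qquad g_0=p_0+s .$$

We assume $s,\mu>0$ and $0<p_0\le10^{-3}$. For water at one atmosphere, $p_0=4.4\times10^{-5}$. The gas and electrostatic pressures are

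$$g_5=(1-q)g_0R^{-5},\qquad g_4=qg_0R^{-4}.$$

We write $g=g_5+g_4$, $G=g-s/R$ and $H=Rg$, so that $H'=-4g_5-3g_4$. With $v=\dot R$ and external pressure $p(t)$, the equation of motion is $D\dot v=N$, where $D=(1-v)R+\mu$ and

$$N=-\tfrac32v^2+\tfrac12v^3+g+vH'-\frac{s+\mu v}{R}-(1+v)p-R\dot p. \tag{2}$$

The bubble starts from rest at $R=1$. By *point collapse* we mean that $R\to0$ in finite time.

During inward motion we set $w=-v$ and $m=\mu/R$, and (2) becomes

$$(1+w+m)R\frac{d}{dR}\frac{w^2}{2}=N=-\tfrac12(3+w)w^2+g-wH'+mw-\frac sR-(1-w)p-R\dot p. \tag{3}$$

Hence $|d(w^2)/dR|\le C(1+w^2)$ on compact ranges of $R$, and $w$ cannot diverge at a positive radius.

Two combinations will be used:

$$A=R\big(v-\tfrac12v^2-G+p\big)+\mu v,\qquad Z=\tfrac12Rw^2+H .$$

The first is essentially the velocity potential at the wall [2]. The second is a form of the Kirkwood–Bethe variable used by Gilmore [14]. Direct differentiation gives

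$$\dot A=G-p-\tfrac12v^2-\mu\frac{d\ln R}{dt}, \tag{4}$$

$$(1+w+m)\frac{dZ}{dR}=-w^2-3g_5-2g_4+m\big(\tfrac12w^2+w+H'\big)-\frac sR-(1-w)p-R\dot p. \tag{5}$$

## III. Bounds on the radius

Let $p=p_0+p_a(t)$, with $p_a$ continuously differentiable. Suppose that $|p_a|\le p_s\le\frac25\sqrt{p_0}$ and that $|\int p_a\,dt|\le2\Pi$ over every interval. Define

$$R_+=4+\frac{5(1+s+\mu+2\Pi)}{2\sqrt{p_0}},\qquad \bar p=p_0+p_s+R_+\sup|\dot p|,\qquad R_-=\frac{g_0}{6(\bar pR_+^3+sR_+^2)},$$

and assume $R_+\sup|\dot p|\le\frac14$.

For a sinusoid, $\Pi=p_s/\omega$, and the last assumption holds if $s+\mu\le1$ and $\omega\le1/10$. For a 5 µm bubble in water this admits amplitudes up to 5.9 MPa and frequencies up to 4.7 MHz.

**Result 1.** *If $0\le q\le1+R_-/2$, the solution exists for all $t\geq 0$, with $v<\frac12$ and $R_-\le R<R_+$.*

Call a radius *regular* if $g_5+\frac12g_4\ge0$. All radii are regular when $q\le1$. For $q>1$ the condition is $R\ge2(q-1)/q$. Put $U=R^3(\frac12g_5+g_4)$, so that $U'=-R^2g$. At regular radii,

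$$g\ge0,\qquad -H'\ge g,\qquad U\le2R^3g,$$

and $U\ge g_0/2R$ if also $R\le1$. The following three estimates hold while the radius is regular and at most $R_+$.

*(i) Outward speed.* At $v=\frac12$,

$$N\le-\tfrac5{16}-(g_5+\tfrac12g_4)+\tfrac32p_s+\tfrac14<0 .$$

So $v$ cannot rise through $\frac12$.

*(ii) Compression.* Let $K=\frac12R^2(R+\mu)w^2$. From (3),

$$\frac{1+w+m}{R^2}\frac{dK}{dR}=w^2\Big[m(1+m)+w\big(1+\tfrac m2\big)\Big]+(1+m)\Big[g-wH'+mw-\frac sR-(1-w)p-R\dot p\Big].$$

The first term on the right is at least $\frac12(1+m)w^3$. Since $|p|\le1$, we have $\frac12w^3-(1-w)p\ge-\max(p,0)$. Using also $g-wH'\ge(1+w)g$ and $(1+m)(1+w)\ge1+w+m$, we obtain

$$\frac{d(K+U)}{dR}\ge-sR-\bar pR^2 .$$

An inward stroke begins at a radius $R_M$ where $v=0$ and $N\le0$, so $g\le\bar p+s/R_M$ there. Integrating inwards,

$$K+U\le3(\bar pR_M^3+sR_M^2). \tag{6}$$

This gives $R\ge R_-$ and a bound on $w$.

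*(iii) Expansion.* For $R\ge2$ and $q\le2$ we have $-s/R\le G\le p_0/8$. Suppose $R$ rises through 2 at time $t_1$. Then $A(t_1)\le1+s+\mu$. While $R\ge2$, Eq. (4) gives

$$A\le1+s+\mu+2\Pi-\tfrac78p_0(t-t_1).$$

When $0<v\le\frac12$, the definition of $A$ gives $A\ge\frac34Rv-p_sR$. With $B=1+s+\mu+2\Pi+p_sR_+$, it follows that

$$\frac38\frac{d(R^2)}{dt}\le\max\big\{B-\tfrac78p_0(t-t_1),\,0\big\}.$$

Thus $R^2\le4+32B^2/21p_0$, and $R<2+5B/4\sqrt{p_0}\le R_+$.

For $q\le1+R_-/2$, the radius $R_-$ lies strictly inside the regular range. There is therefore no first time at which one of the bounds fails. The state remains in a compact set on which $D>0$, which proves Result 1.

For $q>1$ the equation contains a trap. Let $R_z=(q-1)/q$. If $R\le R_z/2$, then $g\le-g_4$ and $H'\ge5g_4$, so for $w\ge0$

$$N\le-(1+5w)g_4+mw+(1+w)|p|+R|\dot p|. \tag{7}$$

The right side is negative for all $w\geq0$ once $R$ is small. A wall that is this far in and is not moving outwards accelerates inwards, and point collapse follows. We next determine when the sound field can drive the bubble into the trap.

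## IV. The Blake threshold and the expansion phase

For $0\le q\le1$, the function $G$ decreases to a minimum $-p_B(q)<0$ and then increases to zero. The minimum is at the Blake radius $R_B$, the positive root of the quartic of Ref. [6],

$$sR^4-4qg_0R-5(1-q)g_0=0 .$$

Since $R_B>1$, we have $dp_B/dq=-g_0(R_B^{-4}-R_B^{-5})<0$.

In this section and the next, $p=p_0+p_s\sin\tau$ with $\tau=\omega t$. The constants $p_0,p_s,s,\mu$ are fixed, and we take the limit

$$\omega\to0,\qquad q\to q_0\in[0,1],\qquad\text{with}\quad p_0+p_B<p_s\le3p_0, \tag{8}$$

where $p_B=p_B(q_0)$. The charge may approach $Q_*$ from above. The pressure becomes negative at $\tau_0=\pi+\arcsin(p_0/p_s)$ and reaches $-p_B$ at $\tau_B=\pi+\arcsin[(p_0+p_B)/p_s]$. A *cycle* runs from $\tau_0$ to $\tau_0+2\pi$.

### A. Motion below the threshold

First freeze $p$ and set $q=q_0$. For $p>-p_B$ there is an equilibrium $R_e<R_B$. Small oscillations about it obey

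$$(R_e+\mu)\ddot x+(\mu/R_e-R_eG')\dot x-G'x=0,$$

so it is linearly stable.

For $p>0$ it attracts every orbit that starts with $0\le v\le\frac12$. Indeed, such orbits are bounded by the arguments (i)–(iii); in (iii) one starts from a radius beyond which $G\le0$, so that $A$ falls at least at the rate $p$. Moreover,

$$\partial_R(R^2Dv)+\partial_v(R^2N)=R^2\Big[-\tfrac32v^2-\frac\mu R(1-2v)+H'-p\Big]<0$$

for $v\le\frac12$, so Dulac's criterion excludes closed orbits. The equilibrium is unique, and the Poincaré–Bendixson theorem gives convergence to it.

We use Tikhonov's theorem [15] in the following form. Suppose the frozen equilibrium is linearly stable over a closed range of $\tau$, and the initial state lies in a compact subset of its basin. Then, as $\omega\to0$, the solution stays in a fixed compact set and, after an initial layer, converges uniformly to $(R_e(\tau),0)$. The term $R\dot p$ and the difference $q-q_0$ are vanishing perturbations and do not affect this conclusion.

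Let $\mathcal N$ be a compact neighbourhood of $(R_e(\tau_0),0)$ inside its basin. For small $\omega$, the bubble started from rest is in $\mathcal N$ at phase $\tau_0$. We shall follow an arbitrary sequence of solutions that are in $\mathcal N$ at that phase. All limits are then uniform over $\mathcal N$. If the solutions return to $\mathcal N$ at $\tau_0+2\pi$, the limits are also uniform over all cycles.

### B. Escape

Fix a large $L$, and let $t_L$ be the first time in the cycle at which $R=L$. We claim that $\omega t_L\to\tau_B$.

Tikhonov's theorem gives $\liminf\omega t_L\ge\tau_B$. Until $t_L$, estimates (i) and (ii) confine the state to a compact set independent of $\omega$. If $\omega t_L$ stayed above $\tau_B$ by a fixed amount, time translates of the solutions would converge to a bounded forward orbit of a frozen equation with $p<-p_B$. That planar system has no equilibrium, so it has no such orbit. This proves the claim.

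From $t_L$ until phase $\tau_B+\delta$, and while $v\ge0$, we have $L\le R\le L+\delta/\omega$. Hence

$$N=F(v)+O(\delta+1/L),\qquad F(v)=(1+v)p_B-\tfrac32v^2+\tfrac12v^3 .$$

On $[0,\frac12]$ the function $F$ is concave, with $F(0)>0>F(\frac12)$. It has one zero $v_B$, and $F'(v_B)<0$.

Given $\varepsilon>0$, take $\delta$ and $1/L$ small. Then $v$ stays positive. Whenever $|v-v_B|\geq\varepsilon$, the quantity $v^2$ moves towards $v_B^2$ with $|d(v^2)/dR|\ge c_\varepsilon/(R+\mu)$. The integral of this rate diverges. So $v$ comes within $\varepsilon$ of $v_B$ at a bounded radius, in a bounded time, and remains there until phase $\tau_B+\delta$.

Put $r=\omega R$. By the Arzelà–Ascoli theorem, a subsequence of $(r,v)$ converges to a solution of

$$r'=v,\qquad (1-v)rv'=-\tfrac32v^2+\tfrac12v^3-(1+v)p-rp',\qquad (r,v)\to(0,v_B)\ \text{ as }\tau\downarrow\tau_B. \tag{9}$$

Primes on $r$, $v$ and $p$ denote $d/d\tau$.

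This solution is unique. To see this, regard two solutions as functions of $r$, and let $n(r)$ be the supremum of $|\Delta v|$ on $(0,r]$. Since $d\tau/dr=1/v$, we have $\Delta\tau=O(rn)$. Therefore

$$r\,\frac{d\Delta v}{dr}=-\lambda(r)\Delta v+O(rn),$$

with $\lambda\ge\lambda_0>0$ because $F'(v_B)<0$. Integrating from $r=0$ gives $n\le Crn$, so $n=0$ for small $r$.

The whole sequence therefore converges. By continuous dependence, it does so on every compact interval on which $r>0$.

### C. The limiting cavity

Equation (9) describes an empty cavity. We show that it closes within the cycle, at a phase $\tau_c$ where $p>0$.

Let $\bar v=2\sqrt{p_0}$. Since $p_B\le2p_0$, we have $v_B<\bar v$. While $v\le\bar v$ and $\tau\le\tau_0+2\pi$, we have $r\le2\pi\bar v$. At $v=\bar v$, the right side of (9) is then at most $(-5.8+2.2+1.2)p_0<0$. Hence $v<\bar v$ throughout.

Let $a=r(v-\frac12v^2+p)$ and $\xi=\frac12r^2-ra$. Both vanish at $\tau_B$, and

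$$a'=-p-\tfrac12v^2,\qquad (ra)'=r(1-v)(\tfrac12v^2-p),\qquad \xi'=a+r(\tfrac12v^3-vp).$$

The second identity shows that $a>0$, and hence $v>0$, as long as $p\le0$. The cavity cannot close before the pressure has become positive.

Next, $\xi=r^2[\frac12(1-v)^2-p]\ge0$. Also $\frac12v^3-vp\le8p_0^{3/2}$, because $v\le\bar v$ and $-2p_0\le p\le4p_0$. If the cavity survived until $\tau_1=\tau_0+2\pi$, we would have

$$0\le\xi(\tau_1)\le-\int_{\tau_0}^{\tau_1}(\tau_1-\tau)p\,d\tau+64\pi^2p_0^2=-2\pi\Big(\pi p_0-\sqrt{p_s^2-p_0^2}\Big)+64\pi^2p_0^2 .$$

Here we extended the integral down to $\tau_0$, which is allowed since $p<0$ on $(\tau_0,\tau_B)$. The right side is at most $(-1.96+0.64)p_0$, a contradiction. So $r\to0$ at some $\tau_c<\tau_1$ with $p(\tau_c)>0$.

Near $\tau_c$ we have $r|p'|<p/2$. For $w\ge0$, the right side of (9) is then negative and at most $-\frac14(1+w)w^2$. Thus the wall moves inwards, with $w\ge c\,r^{-1/4}$. The analogue of (5) gives $|d\ln(rw^2)/d\ln r|\le C/w$, which is integrable in $\ln r$ down to $r=0$. Consequently

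$$\Lambda(q_0)=\lim_{\tau\uparrow\tau_c}\tfrac12rv^2 \tag{10}$$

exists and is finite and positive. It depends only on $p_0$, $p_s$ and $p_B(q_0)$. The charge enters it only through the Blake threshold.

## V. Rayleigh collapse and the influence of the driving frequency

Write $\Lambda=\Lambda(q_0)$ and $\kappa=27g_0/256\Lambda$.

**Result 2.** *In the limit (8) the following hold.*

*(a) If $\limsup\,(q-1)^3/\omega<\kappa$, in particular if $q\le1$, then for small $\omega$ there is no point collapse. Uniformly over all cycles, the smallest radius of the cycle lies on the decreasing branch of $H$ and satisfies*

$$g_0\Big(\frac{1-q}{R_{min}^4}+\frac q{R_{min}^3}\Big)=\frac\Lambda\omega\,\big(1+o(1)\big). \tag{11}$$

*(b) If $\liminf\,(q-1)^3/\omega>\kappa$, then for small $\omega$ point collapse occurs in the first cycle.*

For $q\le1$, the function $H$ is decreasing and $3\le-RH'/H\le4$. For $q>1$, put $y=R_z/R$. Then

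$$H=\frac{256}{27}H_{max}\,y^3(1-y),\qquad H_{max}=\frac{27g_0q^4}{256(q-1)^3},\qquad -\frac{RH'}H=\frac{3-4y}{1-y}.$$

The decreasing branch is $y\le\frac34$. Cases (a) and (b) say that $\Lambda/\omega$ is below or above the barrier $H_{max}$ by a fixed factor.

In case (a), there are therefore constants $\theta_0>0$ and $0<\beta\le1$ such that

$$\beta\le-H'/g\le4 \tag{12}$$

on the part of the decreasing branch where $H\le(1+\theta_0)\Lambda/\omega$.

### A. Conservation of $Z$

Choose a small $\theta>0$, then a small $\delta$, and then let $\omega\to0$. By (10), the final descent passes $R=\delta/\omega$ with $\omega Z$ as close to $\Lambda$ as we please, and with $H/Z\to0$. Follow the descent as long as

$$\tfrac12Rw^2\ge\theta Z,\qquad |\omega Z/\Lambda-1|\le\theta .$$

In case (b) we stop also at $R=R_z/2$.

Throughout this stage,

$$g_4,\,|g_5|\le CZ/R,\qquad R\ge c\,\omega^{1/3}.$$

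In case (a) these follow from $H\le Z$. The wall cannot leave the decreasing branch, and on that branch $g\ge g_4/4$. In case (b) they follow from $y\le2$, $H_{max}\le Z$ and $R_z\ge c\,\omega^{1/3}$.

Hence $w^2$ is comparable with $Z/R$, and so with $1/\omega R$, with constants depending on $\theta$. In particular $w\geq1$. The right side of (5) is then $O((1+m)w^2)$, and

$$\Big|\frac{d\ln Z}{d\ln R}\Big|\le C_\theta\frac{1+m}w\le C_\theta'\Big(1+\frac\mu R\Big)\sqrt{\omega R}.$$

The total change of $\ln Z$ is $O(\delta^{1/2}+\omega^{1/3})$. So the condition on $\omega Z$ does not end the stage. The stage lasts a time $O(\delta^{3/2}/\omega)$.

In case (b), for small $\theta$ we have $H\le H_{max}<(1-\theta)Z$ throughout. The wall reaches $R_z/2$ still moving inwards. Since $R_z\to0$, Eq. (7) gives point collapse. This proves (b).

### B. Arrest of the wall

In case (a), let $\ell$ be the root of $H(\ell)=\Lambda/\omega$ on the decreasing branch, and put $M^2=\Lambda/\omega\ell$. Since $c\,\omega^{1/3}\le\ell\le C\omega^{1/4}$, we have $M\to\infty$ and $\mu/\ell M\to0$.

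The preceding stage ends at a radius $R_1$ where $H=(1-\theta)Z$. By (12), $R_1=\ell(1+O(\theta))$, and the speed there satisfies $w_1^2\le3\theta M^2$.

On the interval $(1-\sqrt\theta)R_1\le R\le R_1$, estimate (12) applies and $g\ge M^2/2$. For $w\le w_1$ and small $\theta$, Eq. (3) gives

$$N\ge\tfrac14\beta(1+w)M^2 .$$

The wall decelerates, and it comes to rest after a time $o(1)$, with

$$\ln\frac{R_1}{R_{min}}\le\frac4{\beta M^2}\int_0^{w_1}\Big(w+\frac{2\mu}{\ell}\Big)dw=O(\theta).$$

It therefore stops inside that interval, and $H(R_{min})=(1+O(\theta))\Lambda/\omega$. Since $\theta$ is arbitrary, (11) holds for this collapse.

### C. Rebound and repetition

Fix a small radius $\ell_0$, independent of $\omega$. On $[R_{min},\ell_0]$, estimate (12) holds and $g\ge g_0/4R^4$. For $0\le v\le\frac18$, this gives $N\ge g/4$. So, provided $D$ stays positive, the wall moves outwards and reaches $\ell_0$ in a bounded time.

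If $q\le1$, estimate (i) keeps $v<\frac12$, and $D>0$.

If $q>1$, put $V=2/\beta$ and take $\ell_0\le\mu/2V$, so that $D\ge\mu/2$ for $v\le V$. At $v=V$ we have $N\le-g+O(1)<0$, so $v<V$. For $R\ge4R_z$ and $\frac12\le v\le V$, we have $g+vH'\le-g_4/4$, and therefore

$$\frac{d}{dR}\frac{v^2}2\le-\frac{g_4}{8(\ell_0+\mu)} .$$

The integral of $g_4$ from $\max(R_{min},4R_z)$ to $\ell_0$ diverges as $\omega\to0$. Hence $v$ drops below $\frac12$ before $R=\ell_0$, and by (i) it stays there.

In both cases, at phase $\tau_c+o(1)$ the state lies in the compact set $\{R=\ell_0,\ 0\le v\le\frac12\}$. Since $p(\tau_c)>0$, Section IV A applies. The afterbounces remain in a fixed compact set, and the state returns to $\mathcal N$ at $\tau_0+2\pi$. The collapse just described thus gives the minimum radius of the cycle, and induction over cycles completes the proof of (a).

### D. The limiting charges

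Let $Q_c$ be the infimum of the charges at which the bubble started from rest undergoes point collapse. Result 1 gives $Q_c>Q_*$. For $p_0+p_B(1)<p_s\le3p_0$, Result 2 gives $(Q_c^2/Q_*^2-1)^3/\omega\to\kappa$. That is,

$$\boxed{\ \frac{Q_c}{Q_*}-1\sim\frac38\Big(\frac{g_0\,\omega}{4\Lambda(1)}\Big)^{1/3}\ }\qquad(\omega\to0). \tag{13}$$

So $Q_*$ is exactly the largest charge that is safe for all the drives of Section III. The critical charge does depend on frequency, but only through the correction (13). This gives an analytical counterpart of the common limit $Q_{max}$ observed in Ref. [6].

At fixed charge, (11) gives

$$R_{min}\sim\Big(\frac{(1-q)g_0\,\omega}{\Lambda(q)}\Big)^{1/4}\quad(q<1),\qquad R_{min}\sim\Big(\frac{g_0\,\omega}{\Lambda(1)}\Big)^{1/3}\quad(q=1). \tag{14}$$

The exponent $2/5$ of Ref. [6] is therefore not the limiting exponent at any $Q\le Q_*$.

Now let $q_h=Q_h^2/Q_*^2$ be the infimum of the $q$ for which $\inf_tR\le h$, with $h$ in units of $R_0$. Suppose $p_0+p_B(0)<p_s\le3p_0$, and let $h,\omega\to0$ with $h^3/\omega\to\infty$. By (14), $q_h\le1$.

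Consider any sequence along which $q_h$ is positive and tends to $q_0$. Within $o(h)$ of $q_h$ there are values of $q\le1$ with $\inf R>h$ and values with $\inf R\le h$. Such a change of $q$ alters $H(h)=g_0h^{-4}(1-q+qh)$ by a factor $1+o(1)$. Applying (11) to both values gives

$$\frac{Q_h^2}{Q_*^2}=\frac1{1-h}\Big[1-\big(1+o(1)\big)\frac{\Lambda(q_0)\,h^4}{g_0\,\omega}\Big]. \tag{15}$$

## VI. The hard-core limit at finite Mach number

The limit of Section V involves large inward Mach numbers. We now obtain bounds that hold at every Mach number for the inertial stage of the collapse. As is usual for this stage [6, 11], viscosity and surface tension are dropped. We also drop the external pressure, which enters through the energy that it has already supplied. Gas, charge and compressibility are retained, with $0\le q\le1$.

With $\mathcal L=(1+w)R\,d/dR$, Eq. (3) becomes

$$\mathcal L(w^2/2)=-\tfrac12(3+w)w^2+(1+3w)g+wg_5 . \tag{16}$$

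The collapse energy is $E=\lim_{R\to\infty}\frac12R^3w^2$. Define

$$\Theta_-=\tfrac12g_5+g_4+\tfrac43g^2+\tfrac4{81}g^3,\qquad \Theta_+=\Theta_-+g\sqrt{2g}\,\big(\tfrac43+\tfrac8{27}g\big).$$

**Result 3.** *Every solution of (16) that comes to rest at $R_{min}$ satisfies*

$$\Theta_-(R_{min})\le E/R_{min}^3\le\Theta_+(R_{min}). \tag{17}$$

For an empty cavity, $\frac12R^3w^2(1+w/3)^4$ is conserved, as found by Gilmore [14]. We extend this invariant to two monotone quantities. Let $k=\frac12w^2+g$, $e=k-\frac12g_5$ and $u=\sqrt{2k}$. Put

$$I_+=R^3\big[k(1+u/3)^4-\tfrac12g_5\big],\qquad I_-=R^3\big[e+\tfrac43k^2+\tfrac4{81}k^3+w\big(\tfrac43e+\tfrac8{27}k^2\big)\big].$$

Then $I_-\le I_+$, and $I_\pm=R^3\Theta_\pm$ at $w=0$. From (16),

$$\mathcal Lk=-(3+w)k-g_5,\qquad \mathcal L(R^3e)=R^3w(2k+g_5),\qquad \mathcal Lw=\Big(\frac1w+3\Big)g+g_5-\tfrac12(3+w)w .$$

For the upper quantity, since $u\ge w$,

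$$R^{-3}\mathcal LI_+=2k(1+u/3)^3(w-u)+g_5\big[1+w-(1+u)(1+u/3)^3\big]\le0 .$$

For the lower quantity, collecting terms gives $R^{-3}\mathcal LI_-=gT_0+g_5T_1$, where

$$T_0=k\Big[\frac4{3w}+\frac{4w+8w^2}{27}+\Big(\frac{16}{27}+\frac8{27w}\Big)g\Big],$$

$$T_1=2w+\tfrac53w^2-\tfrac83k-\tfrac{16}{27}wk+\tfrac4{27}k^2+\tfrac43e-\Big(2+\frac2{3w}\Big)g .$$

Since $0\le g_5\le g$ and $T_0\geq0$, it suffices to show that $T_0+T_1\ge0$. Using $e\ge\frac12(w^2+g)$,

$$T_0+T_1\ge\tfrac83w+w^2\big(1-\tfrac29w+\tfrac5{27}w^2\big)+g\Big(\frac2{3w}-4+\frac{20w^2-8w}{27}\Big)+g^2\Big(\frac{20}{27}+\frac8{27w}\Big).$$

Now $1-\frac29w+\frac5{27}w^2\ge\frac{14}{15}$ and $(20w^2-8w)/27\ge-\frac4{135}$. The arithmetic–geometric mean inequality gives

$$\frac{2w}3+\frac{g^2}{6w}\ge\frac{2g}3,\qquad 2w+\frac g{2w}+\frac{20g^2}{27}\ge2.7g,\qquad \frac{14w^2}{15}+\frac g{6w}+\frac{7g^2}{54w}\ge0.8g .$$

The right sides add up to more than $(4+\frac4{135})g$, so $\mathcal LI_-\ge0$.

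Thus $I_+$ decreases and $I_-$ increases with $R$. The bound on $I_+$ gives $k=O(R^{-3})$, so both differ from $\frac12R^3w^2$ by $o(1)$ as $R\to\infty$. They have the common limit $E$, which proves (17).

The ratio $\Theta_+/\Theta_-$ tends to 1 both as $g\to0$ and as $g\to\infty$, so (17) is exact in both limits. The ratio never exceeds $5/2$. To check this, put $u=\sqrt{2g}$ and note that

$$\Theta_+-\Theta_-=g\big(\tfrac43u+\tfrac4{27}u^3\big),\qquad \tfrac32\Theta_-\ge g\big(\tfrac34+u^2+\tfrac1{54}u^4\big).$$

Then add the inequalities $\frac43u\le\frac34+\frac{16}{27}u^2$ and $\frac4{27}u^3\le\frac{11}{27}u^2+\frac1{54}u^4$.

Both functions $R^3\Theta_\pm$ decrease with $R$. Hence

$$E\le h^3\Theta_-(h)\ \Rightarrow\ R_{min}\ge h,\qquad E>h^3\Theta_+(h)\ \Rightarrow\ R_{min}<h .$$

For $h<\frac12$, both $\Theta_\pm(h)$ decrease with $q$. At a given collapse energy, $q_h$ therefore lies between the roots of the two algebraic equations $\Theta_\pm(h)=E/h^3$, whenever those roots are in $[0,1]$.

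For example, take a neutral 5 µm argon bubble, with $h=1/8.86$. Here $g(h)=3.1$, and the critical value of $E/h^3$ lies between 15.8 and 33.4. The incompressible energy balance gives only 1.55.

## VII. Conclusions

We have identified the limiting charge of the forced Keller–Miksis bubble, with viscosity, surface tension and sound radiation all included. Up to $Q_*$ the radius remains between explicit positive bounds. Above it, point collapse sets in at a critical charge that approaches $Q_*$ according to the cube-root law (13). The minimum radius in every cycle obeys (11), which replaces the exponent $2/5$ by $1/4$ and $1/3$ and yields the hard-core limit (15). The amplitude enters these laws through one number $\Lambda$, defined by the empty-cavity problem (9). We have no closed form for $\Lambda$.

The low-frequency laws are asymptotic statements about the equation. They involve inward speeds beyond the range in which it accurately describes a real liquid, and we have not estimated their error at a given frequency. The bracket (17) covers moderate Mach numbers, but concerns the reduced equation (16). As in Ref. [6], the bubble is taken to be spherical, and shape instabilities may impose a lower limit on the charge in experiments.
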